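\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{ex}{Example}
\def\N{\mathbb N}\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\mbS{\mathbb S}\def\mbM{\mathbb M}\def\mbW{\mathbb W}
\def\maV{\mathcal V}\def\maS{\mathcal S}\def\maE{\mathcal E}\def\maJ{\mathcal J}
\def\gre{\mathbf e}\def\one{\mathbf 1}
\def\Stab{\textsc{Stab}}\def\Ncond{\textsc{Ncond}}

\title{Maximal non-idling policies for stochastic matching\\ on matroids and on the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by applications in which a feasible match cannot be postponed, we study the stability of stochastic matching models on hypergraphs under non-idling policies. We show that First Come, First Matched and the Max-Weight policies have the largest possible stability region when the hyperedges are the bases of a matroid or of an integer polymatroid, or the lines of the Fano plane, and we give this region explicitly. We then show that, among stabilizable connected graphs and matroids, all non-idling policies are maximal if and only if the structure is a complete uniform multipartite hypergraph. This proves two conjectures of Rahme and a conjecture of Moyal and Perry.
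\end{abstract}

\section{Introduction}

\subsection{Context and motivation}
In a stochastic matching model, items of random classes arrive one at a time and wait until they can leave in a compatible group. A policy is \emph{non-idling}, or greedy, if it performs a match whenever one is available. This is the usual rule in organ exchanges and in entanglement switches.

In \cite{MaiMoy16}, the groups are the edges of a graph. A necessary condition of stability is given there, and Match the Longest is shown to be \emph{maximal}, that is, stable whenever this condition holds. The same is true of First Come, First Matched \cite{MBM} and of the Max-Weight policies \cite{JMRS}, and these results extend to multigraphs \cite{BMMR}. On complete multipartite graphs every policy is maximal \cite{MaiMoy16}. In \cite{MoyPer17}, it is conjectured that no other connected non-bipartite graph has this property. The conjecture is proven there for the graphs that induce a pendant graph or a $5$-cycle, the case of longer odd cycles being left open.

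\subsection{Problem statement}
Non-idling models on hypergraphs were introduced in \cite{RM21} and in the thesis \cite{Rahme}. The exact stability region is obtained for complete $3$-uniform hypergraphs and their multipartite versions \cite[Theorem 4.1 and Corollary 4.2]{Rahme}. When disjoint hyperedges are erased, only a lower bound is given, for Match the Longest \cite[Theorem 4.2]{Rahme}. The thesis makes two conjectures: the stability region of the complete $r$-uniform hypergraph is $\{\mu(i)<1/r\text{ for all }i\}$, and the Fano plane is stabilizable. (The first statement is announced in the introduction of an early preprint version of \cite{RM21}, but the later thesis lists it as open. For equal arrival rates it is proven in \cite{Nain}.)

Recently, Mathieu \cite{Mathieu}, building on \cite{NS}, and Nguyen and Bu\v si\'c \cite{NB} solved the problem in which \emph{idling is allowed}: some policy is stable if and only if the arrival law lies in the interior of the cone spanned by the hyperedges. This does not determine what non-idling policies achieve. Indeed, \cite{Mathieu} exhibits a hypergraph on which all of them fail on an open part of this cone. The same paper computes the cone for complete hypergraphs and for the Fano plane, and records that the two conjectures of \cite{Rahme} remain open in general for non-idling policies.

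\subsection{Objectives and contributions}
The complete and incomplete hypergraphs of \cite{Rahme} have a common feature: their hyperedges are the bases of a matroid. We show that on any matroid or integer polymatroid, and also on the Fano plane, the whole interior of the cone is stabilized without idling, by the standard policies (Theorem \ref{thm:main}). We then determine the graphs and matroids on which the choice of the policy is irrelevant (Theorem \ref{thm:all}). The three conjectures above follow, together with the exact region in \cite[Theorem 4.2]{Rahme}.

For polymatroids we use fluid limits, as in \cite{Dai}. For the Fano plane we also need the random fluctuations of the short queues. Both arguments are related in spirit to the analysis of longest-queue-first scheduling in \cite{DW}.

This paper is organized as follows. The model is defined in Section \ref{sec:model}. The main results are stated in Section \ref{sec:results} and illustrated in Section \ref{sec:ex}. Section \ref{sec:nec} gathers necessary conditions and preliminary lemmas. The two theorems are proven in Sections \ref{sec:proof1} and \ref{sec:proof2}, and we conclude in Section \ref{sec:conclu}.

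\section{The model}\label{sec:model}

\subsection{Matching structures}
Let $\maV$ be a finite set of classes, and $\mathscr M(\maV)$ the set of probability measures with full support on $\maV$. For $x\in\R^{\maV}$ and $A\subset\maV$, write $x(A)=\sum_{i\in A}x(i)$, $|x|=x(\maV)$ and $\bar A=\maV\setminus A$. Let $\one_A$ be the indicator vector of $A$, and $\gre_i=\one_{\{i\}}$.

A \emph{matching structure} $\mbS=(\maV,\maS)$ is a finite family $\maS$ of pairwise incomparable vectors of $\N^{\maV}$, called \emph{edges}, such that $|S|\ge2$ for all $S\in\maS$ and the supports of the edges cover $\maV$. A match of type $S$ consumes $S(i)$ items of class $i$. We identify sets with their indicator vectors, and set $r=\max_{S}|S|$. Three families are considered.

\paragraph{Multigraphs.} The edges are of the form $\gre_i+\gre_j$, where $i=j$ gives a self-loop. We denote by $\maE(I)$ the neighborhood of $I\subset\maV$, and say that $I$ is independent if $I\cap\maE(I)=\emptyset$.

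\paragraph{Polymatroids.} Let $\rho:2^{\maV}\to\N$ be non-decreasing and submodular, with $\rho(\emptyset)=0$, $\rho(\{i\})\ge1$ for all $i$, and $\rho(\maV)=r\ge2$. The edges are the \emph{bases}, namely the $S\in\N^{\maV}$ such that $|S|=r$ and $S(A)\le\rho(A)$ for all $A$. If $\rho(\{i\})=1$ for all $i$, the structure is a (loopless) \emph{matroid}, which is an $r$-uniform hypergraph. We use two classical facts \cite{Fuji}, valid for all $A\subset\maV$:
\begin{itemize}
\item[(P1)] some base satisfies $S(A)=\rho(A)$;
\item[(P2)] if a base satisfies $S(A)<\rho(A)$, then $S+\gre_j-\gre_k$ is a base for some $j\in A$, $k\notin A$.
\end{itemize}
The polymatroid is \emph{connected} if $\rho(A)+\rho(\bar A)>r$ whenever $\emptyset\ne A\subsetneq\maV$. Our matroid terminology is that of \cite{Oxley}.

Given a partition $I_1,\dots,I_p$ of $\maV$ with $p\ge r$, the \emph{complete $r$-uniform $p$-partite hypergraph} consists of all sets of $r$ nodes lying in $r$ different parts. It is a matroid, in which $\rho(A)$ is the minimum of $r$ and the number of parts that meet $A$.

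\paragraph{The Fano plane.} The classes are the seven non-zero vectors of $\mathbb F_2^3$, and the edges are the seven lines $\{a,b,a+b\}$, $a\neq b$.

\subsection{Dynamics and stability}
The classes $V_1,V_2,\dots$ of the incoming items are i.i.d.\ with law $\mu\in\mathscr M(\maV)$. The \emph{queue detail} $W_n$ is the word formed by the classes of the waiting items, oldest first. The \emph{class detail} $X_n\in\N^{\maV}$ counts the waiting items of each class.

When an item of class $v$ finds the class detail $x$, the edges $S\le x+\gre_v$ are said to be \emph{available}. If there is none, the item is stored. Otherwise the policy $\Phi$ must select an available edge $S$, and the $S(i)$ oldest items of each class $i$ leave. As in \cite{Rahme}, $\Phi$ is \emph{admissible} if this choice depends only on the queue detail, on $v$ and on an independent draw. In particular, admissible policies are non-idling.

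Then $(W_n)$ is a Markov chain on the set $\mbW$ of words whose class detail $x$ satisfies $x\ge S$ for no edge $S$. It is irreducible (Lemma \ref{lem:irr}). The \emph{stability region} $\Stab(\mbS,\Phi)$ is the set of all $\mu\in\mathscr M(\maV)$ for which it is positive recurrent. If $A_n$ counts the arrivals of each class and $M_n(S)$ the matches of type $S$ up to time $n$, we have
\begin{equation}\label{eq:base}
X_n=X_0+A_n-\sum_{S\in\maS}M_n(S)\,S .
\end{equation}

\subsection{Matching policies}
Under \emph{First Come, First Matched} (\textsc{fcfm}), two available edges are compared through the sets of items they would remove: the preferred set is the one containing the oldest item of their symmetric difference. A \emph{Max-Weight} policy maximizes $\beta\langle x,S\rangle+\omega_S$ over the available edges, where $\beta>0$ and the rewards $\omega_S$ are fixed. Constant rewards give \emph{Match the Longest} (\textsc{ml}). We use only one property of these policies.

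\begin{definition}\label{def:fav}
Let $\emptyset\neq J\subset\maV$. An available edge $S$ is \emph{$J$-dominated} if some available edge $S'$ satisfies $S'(j)\ge S(j)$ for all $j\in J$, and $S'(J)>S(J)$.

An admissible policy is \emph{backlog-favorable} if, for some integer $C\ge r$, the following holds for all such $J$ and all $n\ge1$. If the initial class detail $x$ satisfies
\begin{equation}\label{eq:gap}
\min_{j\in J}x(j)\ge C\bigl(n+x(\bar J)\bigr),
\end{equation}
then, whatever the arrivals and the draws, every $J$-dominated edge selected at times $1,\dots,n$ removes an item of class in $\bar J$ that was present at time $0$.
\end{definition}

Thus at most $x(\bar J)$ of these $n$ steps select a $J$-dominated edge. Observe also that, under \eqref{eq:gap}, each class of $J$ still has at least $r$ of its initial items before each of these steps.

\section{Main results}\label{sec:results}
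For any matching structure, define
\[
\Ncond(\mbS)=\Bigl\{\mu\in\mathscr M(\maV):\ \langle y,\mu\rangle<0\ \text{ for all }y\neq0\text{ such that }\max_{S\in\maS}\langle y,S\rangle\le0\Bigr\}.
\]
By duality, this is the intersection of $\mathscr M(\maV)$ with the interior of the cone spanned by the edges. The following is known, even for idling policies \cite{Mathieu,NB}.

\begin{proposition}\label{prop:nec}
For any admissible policy, $\Stab(\mbS,\Phi)\subset\Ncond(\mbS)$.
\end{proposition}

We call $\Phi$ \emph{maximal} when equality holds.

\begin{theorem}\label{thm:main}
Let $\mbS$ be a polymatroid, the Fano plane or a multigraph. Then every backlog-favorable policy $\Phi$ is maximal. This includes \textsc{fcfm} and all Max-Weight policies. The set $\Stab(\mbS,\Phi)=\Ncond(\mbS)$ consists of the measures $\mu\in\mathscr M(\maV)$ such that:
\begin{enumerate}
\item[(i)] for a polymatroid, $\mu(A)<\rho(A)/r$ for all $\emptyset\ne A\subsetneq\maV$;
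\item[(ii)] for the Fano plane, $\mu(L)>1/3$ for all lines $L$;
\item[(iii)] for a multigraph, $\mu(I)<\mu(\maE(I))$ for all non-empty independent sets $I$.
\end{enumerate}
In case (i), the region is non-empty if and only if the polymatroid is connected. In all cases, the stationary number of waiting items has a finite exponential moment.
\end{theorem}

In case (iii), the maximality of \textsc{fcfm} and Max-Weight is due to \cite{BMMR} (see also \cite[Theorems 5.1 and 5.2]{Rahme}). We include this case because the same argument covers it, for a wider class of policies.

\begin{theorem}\label{thm:all}
\begin{enumerate}
\item[(i)] Let $\mbS$ be a complete $r$-uniform $p$-partite hypergraph, $p>r\ge2$. For every admissible policy $\Phi$,
\[
\Stab(\mbS,\Phi)=\Ncond(\mbS)=\{\mu\in\mathscr M(\maV):\ \mu(I_k)<1/r\text{ for }k=1,\dots,p\}.
\]
\item[(ii)] Let $\mbS$ be a matroid or a connected graph without self-loops, with $\Ncond(\mbS)\ne\emptyset$. If $\mbS$ is not of the form in (i), then some admissible policy, depending only on the class detail, makes the chain transient for some $\mu\in\Ncond(\mbS)$.
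\end{enumerate}
\end{theorem}

When the parts are singletons, (i) is the first conjecture of \cite{Rahme}. For graphs, (ii) is the conjecture of \cite{MoyPer17}, whose continuous-time model is equivalent to ours by uniformization.

\section{A few examples}\label{sec:ex}

\begin{ex}[Incomplete hypergraphs]
Let $|\maV|>r\ge3$. Erase from the complete $r$-uniform hypergraph a family $\maJ$ of hyperedges, any two of which share at most $r-2$ nodes. The result is a sparse paving matroid: $\rho(A)=r-1$ if $A\in\maJ$, and $\rho(A)=\min(|A|,r)$ otherwise. Under \textsc{fcfm} or Max-Weight, the model is therefore stable if and only if
\[
\mu(i)<\frac1r\ \text{ for all }i\in\maV,\qquad \mu(H)<\frac{r-1}{r}\ \text{ for all }H\in\maJ .
\]
For $r=3$ and disjoint erased hyperedges, this is the set $\mathscr N_2\cap\mathscr N_3^-$ of \cite{Rahme}. So the additional quartic conditions in \cite[Theorem 4.2]{Rahme} can be dropped, and the resulting condition is necessary and sufficient.
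\end{ex}

\begin{ex}[Quotas]
Suppose that any $r$ items can be matched, provided that at most $c_i$ of them are of class $i$, where $1\le c_i<r<\sum_jc_j$. This is the polymatroid $\rho(A)=\min(r,\sum_{i\in A}c_i)$. Under \textsc{fcfm} or Max-Weight, its stability region is $\{\mu(i)<c_i/r\text{ for all }i\}$.
\end{ex}

\begin{ex}[Fano plane]
The uniform measure gives mass $3/7>1/3$ to each line. So the Fano plane is stabilizable by non-idling policies, which is the second conjecture of \cite{Rahme}.
\end{ex}

\section{Necessary conditions and preliminary lemmas}\label{sec:nec}

\begin{lemma}\label{lem:irr}
Under any admissible policy, $(W_n)$ is irreducible on $\mbW$.
\end{lemma}
\begin{proof}
Any word of $\mbW$ is reached from the empty word by the arrival of its letters. Conversely, fix an edge $S$, and call $\sum_i(x(i)-S(i))^+$ the excess of the class detail $x$. As long as $x$ does not vanish on the support of $S$, feed the system with a class $v$ such that $x(v)<S(v)$. This never raises the excess, and a match occurs at least once every $r$ steps.

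A match of type $S'\ne S$ lowers the excess, because $S'(i)>S(i)$ for some $i$. A match of type $S$ either lowers the excess or empties the support of $S$. So this support is emptied in a bounded number of steps, and no other queue has increased. Treating the edges one after the other empties the system.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
Let $y\neq0$ satisfy $\langle y,S\rangle\le0$ for all $S$, and $\langle y,\mu\rangle\ge0$. Then $y(i)>0$ for some $i$. Start with a single item of class $i$, and let $\tau$ be the hitting time of the empty word. By \eqref{eq:base}, $0\ge y(i)+\sum_{k\le\tau}y(V_k)$ when $\tau<\infty$. If $\E\tau<\infty$, Wald's identity gives $0\ge y(i)+\langle y,\mu\rangle\E\tau>0$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:fav}
The policy \textsc{fcfm} and all Max-Weight policies are backlog-favorable.
\end{lemma}
\begin{proof}
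Assume \eqref{eq:gap}, and suppose that $S'$ dominates $S$ at one of the times $1,\dots,n$.

For Max-Weight, let $x'$ be the class detail just before that time. Then
\[
\langle x',S'-S\rangle\ge\min_{j\in J}x'(j)-r\,x'(\bar J)\ge(C-2r)\bigl(n+x(\bar J)\bigr).
\]
So $S$ is not selected if $C>2r+\beta^{-1}(\max_S\omega_S-\min_S\omega_S)$.

For \textsc{fcfm}, take $C=r$, and suppose that $S$ would remove no initial item of class in $\bar J$. In the classes of $J$, both edges would remove only initial items. So the initial items of $S$ form a strict subset of those of $S'$. Initial items are older than all others, hence $S'$ is preferred to $S$.
\end{proof}

\begin{lemma}\label{lem:foster}
Suppose that for some $T,N\ge1$ and $\delta>0$,
\begin{equation}\label{eq:drift}
\E_w|X_T|-|w|\le-\delta\qquad\text{for all }w\in\mbW\text{ of length }|w|\ge N .
\end{equation}
Then the model is stable, and the stationary number of items has a finite exponential moment.
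\end{lemma}
\begin{proof}
By Foster's criterion, $(W_{kT})_k$ returns to the finite set $\{|w|<N\}$ in finite mean time. Hence so does the irreducible chain $(W_n)$, which is thus positive recurrent. Since $\bigl||X_T|-|X_0|\bigr|\le rT$, for small $\theta>0$ there are $\gamma<1$ and $b<\infty$ such that $\E_we^{\theta|X_T|}\le\gamma e^{\theta|w|}+b$ for all $w$. Iterating gives $\sup_n\E_we^{\theta|X_n|}<\infty$. The ergodic theorem and Fatou's lemma conclude the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}
Any $\mu\in\Ncond(\mbS)$ satisfies the inequalities in (i), (ii) or (iii). To see this, take respectively
\[
y=r\one_A-\rho(A)\one_{\maV},\qquad y=\one_{\maV}-3\,\one_L,\qquad y=\one_I-\one_{\maE(I)} .
\]

If the inequalities in (i) hold, adding those of $A$ and $\bar A$ shows that the polymatroid is connected. Conversely, suppose that it is connected. By (P1), for each $\emptyset\neq A\subsetneq\maV$ some base has $S(A)=r-\rho(\bar A)<\rho(A)$. So the average of all bases, divided by $r$, is an element of $\mathscr M(\maV)$ satisfying (i).

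In view of Proposition \ref{prop:nec} and Lemmas \ref{lem:fav} and \ref{lem:foster}, it remains to prove \eqref{eq:drift} when $\Phi$ is backlog-favorable and $\mu$ satisfies the stated inequalities. We may assume that $\mbW$ is infinite.

\subsection{Polymatroids and multigraphs}\label{subsec:fluid}
We show that, for some $\varepsilon>0$,
\begin{equation}\label{eq:fluid}
\limsup_{n\to\infty}\ \sup_{|w|\ge(r+1)n}\ \frac{\E_w|X_n|-|w|}{n}\le-\varepsilon ,
\end{equation}
which implies \eqref{eq:drift}.

\medskip\noindent\underline{Step 1}: fluid limits.
Take words $w^n$ with $|w^n|\ge(r+1)n$, and drive the systems $X^n$ started from them by the same arrival sequence. The variables $(|X^n_n|-|w^n|)/n$ are bounded. By Fatou's lemma, it suffices to show that their $\limsup$ is a.s.\ at most $-\varepsilon$.

Fix a sample point at which $A_n/n\to\mu$, and a subsequence along which this $\limsup$ is attained. By compactness and the Arzel\`a--Ascoli theorem, we may also assume that $X^n_0/n\to\xi(0)\in[0,\infty]^{\maV}$, and that $M^n_{\lfloor nt\rfloor}(S)/n\to m_S(t)$ uniformly on $[0,1]$, where the $m_S$ are Lipschitz. By \eqref{eq:base},
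\[
X^n_{\lfloor nt\rfloor}/n\longrightarrow\xi(t)=\xi(0)+\varphi(t),\qquad\text{where }\varphi(t)=t\mu-\sum_Sm_S(t)S .
\]
We need $\sum_i\varphi_i(1)\le-\varepsilon$. So it is enough to show that $\sum_i\varphi_i'(t)\le-\varepsilon$ at each $t\in(0,1)$ where all the $m_S$ are differentiable.

Fix such a $t$, and let $J=\{i:\xi_i(t)>0\}$. This set is non-empty, since $|X^n_{\lfloor nt\rfloor}|\ge n$. No edge has its support in $J$, since the buffer never contains an edge. For $i\notin J$, the non-negative function $\xi_i$ is finite and vanishes at $t$, so
\begin{equation}\label{eq:zero}
\varphi_i'(t)=0,\qquad i\notin J .
\end{equation}
Choose $h\in(0,1-t)$ with $Ch<\min_{j\in J}\xi_j(t)$. We have $X^n_{\lfloor nt\rfloor}(\bar J)=o(n)$. So, for large $n$, Definition \ref{def:fav} applies to the window of time between $\lfloor nt\rfloor$ and $\lfloor n(t+h)\rfloor$. Before each step of this window, every queue of $J$ holds at least $r$ items, and only $o(n)$ of these steps select a $J$-dominated edge.

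\medskip\noindent\underline{Step 2}: polymatroids.
By (P1), $\rho(J)<r$. By submodularity, there is a largest set $F\supset J$ with $\rho(F)=\rho(J)$, and $F\ne\maV$.

Suppose that a base $S$ with $S(J)<\rho(J)$ is selected in the window. The base $S+\gre_j-\gre_k$ given by (P2) for $A=J$ is also available, because queue $j$ holds at least $r$ items. So $S$ is $J$-dominated. As $S(J)\le S(F)\le\rho(F)=\rho(J)$, it follows that
\begin{equation}\label{eq:tight}
\text{all but $o(n)$ of the matches in the window satisfy }S(F)=\rho(F).
\end{equation}
Hence $m_S'(t)=0$ unless $S(\bar F)=r-\rho(F)$. Summing \eqref{eq:zero} over $\bar F$ gives
\[
\mu(\bar F)=(r-\rho(F))\sum_Sm'_S(t),
\]
and therefore
\[
\sum_i\varphi'_i(t)=1-r\sum_Sm_S'(t)=\frac{r\mu(F)-\rho(F)}{r-\rho(F)}<0 .
\]
There are finitely many sets $F$, so \eqref{eq:fluid} follows.

\medskip\noindent\underline{Step 3}: multigraphs.
Here $J$ is independent. In the window, no item of class in $\maE(J)$ is waiting. So the arrivals in $J$ are stored, and an item of class in $J$ can only be removed by an arrival in $\maE(J)$. For such an arrival, an edge meeting $J$ is available, and it dominates the available edges that miss $J$. Thus all but $o(n)$ of these arrivals remove one item of class in $J$. With \eqref{eq:zero}, we obtain $\sum_i\varphi'_i(t)=\mu(J)-\mu(\maE(J))<0$, and \eqref{eq:fluid} follows again.

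\subsection{The Fano plane}
Set $\varepsilon=3\min_L\mu(L)-1>0$, and call a state \emph{thin} if at most two queues are non-empty.

In a state that is not thin, three non-empty queues $a,b,c$ form a basis of $\mathbb F_2^3$, and the only other queue that can be non-empty is $a+b+c$. An incoming item is then matched if and only if its class lies on the line $L=\{a+b,a+c,b+c\}$. So the one-step drift of $|X|$ is $1-3\mu(L)\le-\varepsilon$. In a thin state, this drift is at most $1$. If $\Theta_T$ denotes the number of times $t\in[0,T)$ at which the state is thin, we get
\[
\E_w|X_T|-|w|\le-\varepsilon T+(1+\varepsilon)\,\E_w\Theta_T .
\]
Therefore \eqref{eq:drift} is a consequence of the next result.

\begin{proposition}\label{prop:thin}
For any $\eta>0$, there exist $T$ and $N$ such that $\E_w\Theta_T\le\eta T$ whenever $|w|\ge N$.
\end{proposition}

We first study an auxiliary chain. Fix a point $a$. The six other points form three pairs $\{v,v+a\}$. Let $Y$ be the class detail of these six points in a system where queue $a$ is inexhaustible, and where a line through $a$ is selected whenever one is available. At most one queue of each pair is non-empty. So at most one line through $a$ and at most one line avoiding $a$ are available at any time, and these rules define a Markov chain. An arrival of class $a$ leaves $Y$ unchanged.

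\begin{lemma}\label{lem:null}
The return time of $Y$ to $0$ has infinite mean. Consequently, $\sum_{t<T}\P_0(Y_t=0)=o(T)$.
\end{lemma}
\begin{proof}
Throughout, $\{j,k,l\}=\{1,2,3\}$. Among the four lines avoiding $a$, let $\{p_1,p_2,p_3\}$ have the smallest mass. Set $u_j=p_j+a$ and $d_j=\mu(u_j)-\mu(p_j)$. The three other lines avoiding $a$ are the $\{p_j,u_k,u_l\}$, so $d_k+d_l\ge0$. Index the points so that $d_1\ge d_2\ge d_3$. Then $d_2\ge|d_3|$.

Start $Y$ from $\gre_{u_1}+\gre_{u_2}$, a state reached from $0$ in two steps. Let $z_j$ be the length of queue $u_j$, and let $\tau$ be the first time at which at most one $z_j$ is positive. It suffices to show that $\E\tau=\infty$. Until time $\tau$ the queues $p_j$ are empty, and $z\in\N^3$ moves as follows:
\[
z\longmapsto\begin{cases}
z+\gre_j&\text{if $u_j$ arrives;}\\
z-\gre_j&\text{if $p_j$ arrives and }z_j>0;\\
z-\gre_k-\gre_l&\text{if $p_j$ arrives and }z_j=0 .
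\end{cases}
\]

\noindent\underline{Step 1}: a monotone comparison.
Set $s_j=z_k+z_l$, so that $\tau$ is the first time at which $\min_js_j=0$. Since $s_k+s_l-s_j=2z_j$, the above transitions read
\[
s\longmapsto\Gamma(s+\zeta),\qquad\text{where }\Gamma(s)_j=\min(s_j,\,s_k+s_l).
\]
Here $\zeta=\gre_k+\gre_l$ if $u_j$ arrives, $\zeta=-\gre_k-\gre_l$ if $p_j$ arrives, and $\zeta=0$ if $a$ arrives. The map $\Gamma$ is non-decreasing. So ignoring some arrivals of the classes $u_j$ can only decrease $s$, and hence $\tau$.

Let $\delta=\max(-d_3,0)$. We have $(\delta,\delta,-\delta)\le(d_1,d_2,d_3)$, and $\mu(p_3)-\delta>0$. By ignoring each arrival of class $u_j$ independently with a suitable probability, we may therefore assume that
\[
(d_1,d_2,d_3)=(\delta,\delta,-\delta).
\]

\noindent\underline{Step 2}: a submartingale.
Suppose that $\E\tau<\infty$. The first two coordinates of $\zeta$ are now centered, their means being $d_2+d_3$ and $d_1+d_3$. As $\Gamma(s)\le s$, until time $\tau$ we have $0\le s_j(t)\le s_j(0)+R_j(t)$ for $j=1,2$, where $R_j$ is a centered random walk with steps in $\{-1,0,1\}$. By Doob's inequality, $\E\sup_{t\le\tau}R_j(t)^2\le4\,\E\tau$. Since $|z|\le s_1+s_2$, the variable $\sup_{t\le\tau}|z(t)|^2$ is integrable.

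Consider $Q(z)=z_1z_2+z_1z_3+z_2z_3\le|z|^2$. The three types of transition change $Q$ by $s_j$, $-s_j$ and $1-s_j$, respectively. So the drift of $Q$ before $\tau$ is at least
\[
\sum_jd_js_j=\delta(s_1+s_2-s_3)=2\delta z_3\ge0 .
\]
Thus $Q(z(t\wedge\tau))$ is a submartingale dominated by an integrable variable. This yields $1=Q(z(0))\le\E\, Q(z(\tau))=0$, a contradiction. The last assertion of the lemma follows from the renewal theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
Let $1\le H\le T$ be integers to be chosen below, and set $K=CH$ and $N=7(C+1)(T+K)$. Let $|w|\ge N$, and let $a$ be a longest queue of $w$. Then
\[
X_t(a)\ge C(T+K)\qquad\text{for all }t\le T+K .
\]
So any thin state visited before time $T$ has a class detail of the form $x(a)\gre_a+k\gre_b$, with $b\ne a$ and $k\ge0$. We count separately the visits with $k>K$ and those with $k\le K$.

\medskip\noindent\underline{Step 1}: visits with $k>K$.
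From such a state, apply Definition \ref{def:fav} with $J=\{a,b\}$. Since $x(\bar J)=0$, no $J$-dominated line is selected during the next $H$ steps. In particular, each arrival of class $a+b$ is matched with $a$ and $b$.

Split the four remaining points into $B_+=\{c,c+a+b\}$ and $B_-=\{c+a,c+b\}$. Any point of $B_+$ and any point of $B_-$ form a line with $a$ or with $b$. Hence $B_+$ and $B_-$ are never both occupied, and an arrival in one of them is matched exactly when the other is occupied. Arrivals of class $a$ or $b$ are stored.

So $X(B_+)-X(B_-)$ is a random walk, with steps $\pm1$ of probabilities $\mu(B_\pm)$ and steps $0$ otherwise. The state is thin only when this walk is at $0$. By the local limit bound, the expected number of such times among the next $H$, the current one included, is at most $c_0\sqrt H$, where $c_0$ depends only on $\mu$.

Cover the visits with $k>K$ by disjoint windows of length $H$, each starting at such a visit. At most $2T/H$ windows are needed. By the strong Markov property, the expected number of these visits is at most $2c_0T/\sqrt H$.

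\medskip\noindent\underline{Step 2}: visits with $k\le K$.
Call a state \emph{pure} if $a$ is the only non-empty queue. From the first pure time, apply Definition \ref{def:fav} with $J=\{a\}$. During the next $T+K$ steps no $J$-dominated line is selected, so the six other queues evolve as the chain $Y$ started from $0$. The expected number of pure times in $[0,T+K)$ is thus at most $g(T+K)$, where
\[
g(n)=\max_a\sum_{t<n}\P_0(Y_t=0)=o(n)
\]
by Lemma \ref{lem:null}.

Now let $\mu_{\min}=\min_i\mu(i)$. From a thin state with $k\le K$, the next $k$ arrivals are all of class $a+b$ with probability at least $\mu_{\min}^K$, and they lead to a pure state. Each pure time is reached in this way from at most $K+1$ times. So the expected number of visits with $k\le K$ is at most $(K+1)\mu_{\min}^{-K}g(T+K)$.

\medskip
To conclude, first choose $H$ such that $2c_0/\sqrt H\le\eta/2$. Then choose $T\ge H$ such that the bound of Step 2 is at most $\eta T/2$.
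\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:all}}\label{sec:proof2}

\subsection{Complete uniform multipartite hypergraphs}
For this matroid, the inequalities of Theorem \ref{thm:main}(i) reduce to $\mu(I_k)<1/r$ for all $k$. Let $\Phi$ be any admissible policy, and repeat the argument of Section \ref{subsec:fluid} with $C=r$. The queues of $J$ are still non-empty throughout the window, and the policy was used only to obtain \eqref{eq:tight}.

Here $F$ is the union of the parts that meet $J$. The buffer occupies at most $r-1$ parts. So a match occurs only when it occupies exactly $r-1$ parts and the incoming item belongs to another one. Every available edge then takes one item from each of these $r$ parts. Hence every match in the window satisfies $S(F)=\rho(F)$. Thus \eqref{eq:tight} and \eqref{eq:fluid} hold, which proves (i).

\subsection{Saturated systems}
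To prove (ii), we use the following observation. Let $P\subset\maV$ contain no edge. Suppose that, as long as $X_n(P)>0$, the arrivals in $P$ are stored, and that the content of $P$ affects neither the evolution of the other queues nor the number of items of $P$ removed at each step. The \emph{saturated system} is obtained by applying these rules forever, starting with all queues of $\bar P$ empty. Let $D_n$ be the number of items of $P$ that it removes up to time $n$.

\begin{lemma}\label{lem:sat}
If $\lim_n D_n/n<\mu(P)$ a.s., then the original chain is transient.
\end{lemma}
\begin{proof}
By the strong law of large numbers, $\inf_n(A_n(P)-D_n)>-\infty$ a.s. So this infimum exceeds $-k$ with positive probability, for some $k\geq1$. On this event, the system started with $k$ items of class in $P$ and no other item follows the saturated system forever, and never empties.
\end{proof}

\subsection{Graphs}
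Let $G$ be a connected graph that is not complete multipartite, and fix $\nu\in\Ncond(G)$. Note that $G$ is not bipartite, since $\Ncond(G)\neq\emptyset$.

\medskip\noindent\underline{Step 1}: choice of a node.
For $a\in\maV$, let $G_a$ be obtained from $G$ by erasing the edges with both ends in $\maE(a)$. It is connected, as it contains all shortest paths from $a$. We claim that $G_a$ is non-bipartite for some $a$.

If $G$ has no triangle, then $G_a=G$. Otherwise we use Olariu's theorem \cite{Olariu}: a connected graph with no induced pendant graph (a triangle with one pendant edge) is triangle-free or complete multipartite. So $G$ induces a pendant graph. If $a$ is its node of degree one, then its triangle is contained in $G_a$.

\medskip\noindent\underline{Step 2}: the saturated system.
Let $\Phi$ match an incoming item with a longest non-empty compatible queue other than $a$, and with $a$ only if there is no such queue. Take $P=\{a\}$, and run the saturated system with arrival law $\nu$. Its class detail $x$, outside $a$, is a Markov chain supported by $R=\maV\setminus(\{a\}\cup\maE(a))$. This chain can reach $0$ from any state.

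We use the quadratic Lyapunov function that is standard for \textsc{ml} \cite{MaiMoy16,JMRS}. The level sets $J_k=\{u\in R:x(u)\ge k\}$, $k\ge1$, are independent, and $a\notin\maE(J_k)$. So the drift of $\sum_{u\in R}x(u)^2$ is at most
\[
1+2\sum_{u\in R}\nu(u)x(u)-2\sum_{v\ne a}\nu(v)\max_{u\in\maE(v)\cap R}x(u)
=1+2\sum_{k\ge1}\bigl(\nu(J_k)-\nu(\maE(J_k))\bigr),
\]
where $\max\emptyset=0$. This is at most $1-2\varepsilon\max_ux(u)$ for some $\varepsilon>0$. By Foster's criterion, the chain is positive recurrent.

Let $m_S$ be the long-run frequency of the matches of type $S$, and set $\lambda=\sum_Sm_SS$. Then $\lambda(v)=\nu(v)$ for all $v\ne a$. Moreover, $m_S>0$ for every edge $S$ of $G_a$. Indeed, from the state $0$, an edge $\{a,v\}$ is used when $v$ arrives, and an edge $\{u,v\}$ with $u\in R$ is used when $u$ and then $v$ arrive.

\medskip\noindent\underline{Step 3}: conclusion.
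The edges of the connected non-bipartite graph $G_a$ span $\R^{\maV}$. So $\lambda$ is interior to the cone spanned by the edges of $G$. For small $\delta>0$ and $Z=|\lambda|+\delta$, we thus have $\mu=(\lambda+\delta\gre_a)/Z\in\Ncond(G)$.

Outside $a$, the measure $\mu$ equals $\nu/Z$. So the saturated system under $\mu$ is a time change of the previous one, with frequencies $m_S/Z$. It removes items of class $a$ with frequency $\lambda(a)/Z<\mu(a)$, and Lemma \ref{lem:sat} applies.

\subsection{Matroids}
Let $\mbM$ be a matroid with $\Ncond(\mbM)\ne\emptyset$ that is not of the form in (i). By Theorem \ref{thm:main}, it is connected. Its simplification $\mbM'$, obtained by keeping one element of each parallel class, is connected and not uniform. So $\mbM'$ has a non-spanning circuit, and $r\ge3$.

\medskip\noindent\underline{Step 1}: some element $a$ of a non-spanning circuit of $\mbM'$ is such that $\mbM'/a$ is connected.
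This is clear if all the contractions $\mbM'/j$ are connected. Otherwise, choose $j$ with $\mbM'/j$ disconnected, and a component $A$ of $\mbM'/j$, in such a way that $|A|$ is minimal. Let $B$ be the union of the other components, and take $a\in A$.

Since $\mbM'/j$ has no loop, $A\cup\{j\}$ and $B\cup\{j\}$ are proper flats of $\mbM'$. By connectivity, each element $b\ne j$ lies with $j$ in some circuit $D_b$ of $\mbM'$. The set $D_b\setminus\{j\}$ is a circuit of $\mbM'/j$, so it lies in one component. In particular, $D_a\subset A\cup\{j\}$ is non-spanning.

For $b\in B$, the circuit $D_b$ lies in the flat $B\cup\{j\}$, which does not contain $a$. So $D_b$ is still a circuit of $\mbM'/a$. Hence $B\cup\{j\}$ lies in a single component of $\mbM'/a$. Any other component would be contained in $A\setminus\{a\}$, contradicting the minimality of $|A|$.

\medskip\noindent\underline{Step 2}: the saturated system.
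Let $P$ be the parallel class of $a$ in $\mbM$, and $D$ a non-spanning circuit containing $a$ as in Step 1. The matroid $\mbM/P$ on $\bar P$ is loopless and connected, of rank $r-1\ge2$. Denote its rank function by $\rho'$, and fix $\nu\in\Ncond(\mbM/P)$.

By connectivity, $\rho(\bar P)=r$. So the independent set $D\setminus\{a\}$, which has at most $r-1$ elements, extends to a base $B_0\subset\bar P$ of $\mbM$. Pick $v\in B_0\setminus D$, and set $I=B_0\setminus\{v\}$. As $I$ spans $P$, we have $\rho'(I)=r-2$. So $I$ contains no base of $\mbM/P$.

When $X(P)>0$, a base of $\mbM$ is available if and only if a base of $\mbM/P$ is available among the classes of $\bar P$. We can therefore define an admissible policy $\Phi$ as follows.
\begin{itemize}
\item If $X(P)=0$, apply \textsc{ml}.
\item If $X(P)>0$, the class detail on $\bar P$ is $\one_I$, and $v$ arrives, select $B_0$. We call this match \emph{exceptional}.
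\item In all other cases, apply \textsc{ml} in $\mbM/P$, and complete the selected base, if any, with the first non-empty class of $P$ in a fixed order.
\end{itemize}

Let $\nu_P$ be the uniform measure on $P$, and $\mu_t=t\nu_P+(1-t)\nu$ for $0<t<1$. Observe the saturated system, under $\mu_t$, at the arrivals in $\bar P$. It is the class detail of the model $(\mbM/P,\textsc{ml},\nu)$, except that one transition is redirected to $0$. This can only shorten the return time to $0$, which therefore has finite mean by Theorem \ref{thm:main}.

Let $m_0$ and $m$ be the long-run numbers of exceptional and of other matches per arrival in $\bar P$. They do not depend on $t$, and $(r-1)m+rm_0=1$. Also $m_0>0$, because $\one_I$ can be reached from $0$. Items of $P$ are removed with frequency $(1-t)m$, and at $t=1/r$ this equals $1/r-m_0$. Hence
\begin{equation}\label{eq:starve}
(1-t)m<t=\mu_t(P)\qquad\text{for all $t$ close enough to }1/r .
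\end{equation}

\noindent\underline{Step 3}: conclusion.
It suffices to check the inequalities of Theorem \ref{thm:main}(i) on the non-empty proper flats $A$ of $\mbM$. The inequality for $A=P$ is $t<1/r$. For $A\neq P$ and $t=1/r$, we have $r\mu_t(A)=\nu_P(A)+(r-1)\nu(A\setminus P)$, and there are two cases.
\begin{itemize}
\item If $A\supsetneq P$, then $r\mu_t(A)<1+\rho'(A\setminus P)=\rho(A)$.
\item If $A\cap P=\emptyset$, then $A\ne\bar P$ since $\bar P$ is spanning. So $r\mu_t(A)<\rho'(A)\le\rho(A)$.
\end{itemize}
By continuity, $\mu_t\in\Ncond(\mbM)$ for all $t<1/r$ close enough to $1/r$. By \eqref{eq:starve} and Lemma \ref{lem:sat}, the chain is transient for such $t$. The proof of Theorem \ref{thm:all} is complete.

\section{Discussion of results and conclusion}\label{sec:conclu}
In this paper, we have shown that idling brings no gain in stability on matroids, on polymatroids and on the Fano plane. On these structures, \textsc{fcfm} and Max-Weight reach the region found in \cite{Mathieu,NB} for arbitrary policies. The stronger property proven in \cite{Rahme} for complete $3$-uniform hypergraphs, that every admissible policy is maximal, holds in every rank. Among stabilizable matroids and connected graphs, it characterizes the complete multipartite structures.

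Two questions remain open. First, the counterexample of \cite{Mathieu} shows that Theorem \ref{thm:main} cannot hold on all hypergraphs, and we do not have a characterization of those that admit a maximal non-idling policy. Second, we do not know whether Theorem \ref{thm:all}(ii) extends to all connected hypergraphs.

\end{document}
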